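\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{theorem}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theorembodyfont{\upshape}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\soc}{Soc}
\DeclareMathOperator{\rad}{Rad}
\newcommand{\qed}{\nolinebreak\hfill$\Box$\vspace{3pt}}
\newcommand{\pf}{\noindent{\em Proof\/: }}

\title{Subcode Averages, Two-Weight Codes,\\ and Strongly Regular Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  A theorem of Byrne, Greferath and Honold states that a regular
  projective code over a finite Frobenius ring with two nonzero
  homogeneous weights has a strongly regular Cayley graph. The proofs
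  given so far draw on the character theory of such rings.

  We prove the theorem, with all its parameters, directly from the two
  axioms of the homogeneous weight. The weight is written as a linear
  combination of indicator functions of subcodes, and the rest is a
  count of the coordinates on which a subcode vanishes. No characters,
  units or eigenvalues are used.
\end{abstract}

\section{Introduction}

The link between two-weight codes over finite fields and strongly regular
graphs goes back to Delsarte \cite{D72}; see also the survey \cite{CK86}.
Byrne, Greferath and Honold \cite[Thm.~5.5]{BGH} carried it over to
regular projective codes over finite Frobenius rings. Their proof combines
coordinate-wise counts, M\"obius inversion, and Honold's formula \cite{H01}
for the homogeneous weight as the average of a generating character over
the unit group.

We know of two later proofs. Honold \cite[Thm.~12]{H14} treats the larger
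class of modular codes by means of correlation formulas for the weight.
These rest on its averages over cosets of ideals, on annihilator duality
and on a character sum. The shortest proof is that of Byrne, Kiermaier and
Sneyd \cite[Thm.~13, Cor.~14]{BKS}. Starting from the existence of a
generating character and the formula of \cite{H01}, they show that a matrix
of character values indexed by codewords, coordinates and units has
orthogonal columns. They then express the distance matrix of the code
through this matrix and find the eigenvalues of the graph. Both proofs pass
through the same quadratic identity for the weight, which is
Proposition~\ref{key} below.

In this paper we obtain that identity from a simpler principle: a linear
combination of indicator functions of subcodes is determined by its
averages over subcodes. The averages in question can be read off at sight,
because the average weight of a subcode is the size of its support. All
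that we need from the ring is that its left socle is principal, and
everything else is proved below. The ingredients are familiar. The
subcodes $C(i,I)$ come from \cite{BGH}, the span of the indicator functions
of a lattice of subgroups is known as a lattice Schur ring
(cf.~\cite{M13}), and the step from a quadratic identity to strong
regularity is essentially Delsarte's. Our contribution is the proof of
Proposition~\ref{key}.

\section{Preliminaries: Two properties of the homogeneous weight}

Throughout, $R$ is a finite Frobenius ring with $1\neq0$. Thus its left
socle $\soc({}_RR)$ is isomorphic to ${}_R(R/\rad(R))$, and so is a
principal left ideal. We write $\one_X$ for the indicator function of a
set $X$, and $0$ for the zero module.

\begin{definition}[cf.~\cite{CH97,GS00}]
  The \emph{normalized homogeneous weight} on $R$ is the function
  $w\colon R\to\R$ with $w(0)=0$ such that
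  \begin{itemize}\itemsep=0mm
  \item[\bf(H1)] $w(x)$ depends only on $Rx$;
  \item[\bf(H2)] $w$ has average $1$ on each nonzero principal left ideal.
  \end{itemize}
\end{definition}

We put $h:=1-w$. The first property is a standard fact
\cite[Lem.~1.5]{GS00}, whose proof we include for completeness.

\begin{lemma}\label{ideals}
  The function $h$ sums to zero over every nonzero left ideal $I$.
\end{lemma}

\pf Let $S=\soc({}_RR)$. The left ideal $I\cap S$ is nonzero, and it is
principal because it is a direct summand of $S$. By (H2), $h$ sums to zero
over $I\cap S$, so it suffices to show that $h$ vanishes outside $S$.
Suppose that $x\notin S$ has $h(x)\neq0$, with $Rx$ as small as possible.
On $Rx\setminus S$ the function $h$ equals $h(x)$ at the generators of $Rx$
and $0$ elsewhere. But it sums to zero over both $Rx$ and $Rx\cap S$, a
contradiction.\qed

The second property is the existence part of M\"obius inversion. We will
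never need the values of the coefficients.

\begin{lemma}\label{expand}
  There are real numbers $a_I$, indexed by the principal left ideals $I$
  of $R$, such that $h=\sum_I a_I\one_I$.
\end{lemma}

\pf Let $G_I=\{x\in R\mid Rx=I\}$. By (H1), $h$ is a linear combination of
the $\one_{G_I}$. Since $\one_{G_I}=\one_I-\sum_{J\subsetneq I}\one_{G_J}$,
induction on $|I|$ shows that each $\one_{G_I}$ is a linear combination of
the $\one_J$.\qed

\section{Linear codes and averages over subcodes}

A \emph{linear code} is a submodule $C\leq{}_RR^n$, and a \emph{subcode} is
a submodule of $C$. The weight of a word is $w(c)=\sum_i w(c_i)$. Let
$\pi_i$ be the projection onto coordinate $i$, and let
$Y=(y_1|\dots|y_n)$ be a matrix whose rows generate $C$.

\begin{definition}
  The code $C$ is \emph{regular} if $\pi_i(C)=R$ for all $i$, that is, if
  for each $i$ some row vector $x$ satisfies $x\cdot y_i=1$. It is
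  \emph{projective} if the modules $y_1R,\dots,y_nR$ are pairwise distinct.
\end{definition}

For the rest of this section $C$ is regular and projective. A subcode $M$
\emph{vanishes at} $i$ if $\pi_i(M)=0$, and $z(M)$ denotes the number of
coordinates at which it vanishes. For a left ideal $I$ let
$C(i,I):=\{c\in C\mid c_i\in I\}$.

\begin{lemma}[cf.~{\cite[Lem.~4.6]{BGH}}]\label{vanish}
  The subcode $C(i,0)$ vanishes only at $i$. If $I\neq0$, then $C(i,I)$
  vanishes nowhere.
\end{lemma}

\pf Suppose that $C(i,0)$ vanishes at $j$, and pick $v\in C$ with $v_i=1$.
For every $c\in C$ we have $c-c_iv\in C(i,0)$, so $c_j=c_iv_j$. Hence
$y_j=y_iv_j$ and $y_jR\subseteq y_iR$. By regularity both modules have
$|R|$ elements, so they coincide and $j=i$. The second claim follows because
$C(i,I)$ contains $C(i,0)$ and $\pi_i(C(i,I))=I$.\qed

For real functions $g,g'$ on $C$ we write
\[
  \langle g,g'\rangle=\sum_{x\in C}g(x)g'(x),\qquad
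  (g*g')(c)=\sum_{x\in C}g(x)g'(c-x).
\]
For a subcode $M$ let $e_M:=\one_M/|M|$, so that $\langle g,e_M\rangle$ is
the average of $g$ over $M$. If $x$ and $y$ are chosen independently and
uniformly from subcodes $L$ and $M$, then $y+x$ and $y-x$ are both uniform
on $L+M$. In other words,
\begin{equation}\label{sum}
  e_L*e_M=e_{L+M}\qquad\text{and}\qquad
  \langle e_L*g,e_M\rangle=\langle g,e_{L+M}\rangle .
\end{equation}

Now define $f\colon C\to\R$ by $f(c):=n-w(c)=\sum_i h(c_i)$. As $c$ runs
through a subcode $M$, the entry $c_i$ is uniform on the left ideal
$\pi_i(M)$. By Lemma~\ref{ideals}, the average of $h(c_i)$ is $0$ unless
$\pi_i(M)=0$, when it is $1$. Thus
\begin{equation}\label{mean}
  \langle f,e_M\rangle=z(M).
\end{equation}

The next identity is known in the form $f*f=(|C|/|R^\times|)\,f$ from
\cite[Lem.~8]{H14} and \cite[Thm.~13]{BKS}. The value of the constant plays
no part in what follows.

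\begin{proposition}\label{key}
  There is a real number $\kappa$ with $f*f=\kappa f$.
\end{proposition}

\pf Lemma~\ref{expand} gives
\begin{equation}\label{fexp}
  f=\sum_{i,I}a_I\one_{C(i,I)}=\sum_{i,I}a_I\,|C(i,I)|\;e_{C(i,I)}.
\end{equation}
So by \eqref{sum} and \eqref{mean}, for every subcode $M$,
\[
  \langle f*f,e_M\rangle=\sum_{i,I}a_I\,|C(i,I)|\;z\bigl(C(i,I)+M\bigr).
\]
By Lemma~\ref{vanish}, $z(C(i,I)+M)$ is $1$ if $I=0$ and $M$ vanishes at
$i$, and is $0$ otherwise. As $|C(i,0)|=|C|/|R|$ for all $i$, the sum
equals $\kappa\,z(M)=\kappa\langle f,e_M\rangle$, where
$\kappa:=a_0|C|/|R|$.

Hence $f*f-\kappa f$ is orthogonal to every $e_M$. By \eqref{fexp} and
\eqref{sum} it is also a linear combination of the $e_M$. It is therefore
zero.\qed

\section{From two weights to strong regularity}

\begin{definition}
  A linear code is a \emph{two-weight code} if the weights of its nonzero
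  words take exactly two values $w_1\neq w_2$, both positive. (Positivity
  is the condition called \emph{properness} in \cite{BGH}.)
\end{definition}

\begin{definition}
  A simple graph on $N$ vertices that is neither empty nor complete is
  \emph{strongly regular with parameters} $(N,K,\lambda,\mu)$ if all its
  degrees equal $K$, and two distinct vertices have $\lambda$ or $\mu$
  common neighbours according as they are adjacent or not.
\end{definition}

\begin{theorem}[Byrne, Greferath and Honold]\label{main}
  Let $R$ be a finite Frobenius ring, and let $C\leq{}_RR^n$ be a regular
  projective two-weight code with normalized homogeneous weights $w_1$ and
  $w_2$. Join $x,y\in C$ by an edge when $w(x-y)=w_1$. The resulting graph
  $\Gamma(C)$ is strongly regular, with
  \begin{gather*}
    N=|C|,\qquad K=\frac{(n-w_2)|C|+w_2}{w_1-w_2},\\[1mm]
    \lambda=\frac{nK\bigl[1-\bigl(1-\frac{w_1}{n}\bigr)^2\bigr]+w_2(1-K)}
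                 {w_1-w_2},\qquad
    \mu=\frac{nK\bigl[1-\bigl(1-\frac{w_1}{n}\bigr)
              \bigl(1-\frac{w_2}{n}\bigr)\bigr]-w_2K}{w_1-w_2}.
  \end{gather*}
\end{theorem}

\pf Let $D$ be the set of words of weight $w_1$. Then $0\notin D$, and
$D=-D$ by (H1). So $\Gamma(C)$ is a simple graph of degree $K=|D|$, in which
$x$ and $y$ have $(\one_D*\one_D)(x-y)$ common neighbours. It is neither
empty nor complete, since both weights occur. The two-weight hypothesis
says that
\begin{equation}\label{two}
  f=(n-w_2)\one_C+(w_2-w_1)\one_D+w_2\one_{\{0\}}.
\end{equation}
We use this equation three times.

First, sum it over $C$. The left side gives $0$ by \eqref{mean}, since
$z(C)=0$. This yields the value of $K$.

Second, convolve it with $f$. As $\one_C*f=0$, Proposition~\ref{key} gives
$\kappa f=(w_2-w_1)\,\one_D*f+w_2f$. Hence $\one_D*f=\theta f$ for some
real $\theta$. Evaluating at $0$ gives $K(n-w_1)=\theta n$.

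Third, convolve it with $\one_D$, to get
$\theta f=(n-w_2)K\,\one_C+(w_2-w_1)\,\one_D*\one_D+w_2\one_D$. At a word
$c$ this reads
\[
  (w_1-w_2)\,(\one_D*\one_D)(c)
  =nK\Bigl[1-\Bigl(1-\frac{w_1}{n}\Bigr)\Bigl(1-\frac{w(c)}{n}\Bigr)\Bigr]
   +w_2\bigl(\one_D(c)-K\bigr).
\]
Taking $w(c)=w_1$ gives $\lambda$, and taking $w(c)=w_2$ gives $\mu$.\qed

We close by following the proof through an example from \cite{BGH}.

\begin{example}
  On $\Z_4$ the weight $w$ is the Lee weight, and
  $h=2\cdot\one_{\{0\}}-\one_{2\Z_4}$, so $a_0=2$. The $16$ words of
  $\Z_4^3$ with coordinate sum zero form a regular projective code with
  weights $w_1=2$ and $w_2=4$. Here $\kappa=2\cdot16/4=8$, and
  \eqref{two} becomes $f=-\one_C+2\cdot\one_D+4\cdot\one_{\{0\}}$. The three
  steps give in turn $K=6$, $\theta=2$ and
  $\one_D*\one_D=2\cdot\one_C+4\cdot\one_{\{0\}}$. So $\Gamma(C)$ has
  parameters $(16,6,2,2)$.
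\end{example}

\end{document}
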